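\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{The tail expansion of Gaussian multiplicative chaos\\ by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Rhodes--Vargas tail expansion for the Gaussian multiplicative chaos (GMC) of the 2d Gaussian Free Field in the unit disk, including the value of the constant and the polynomial remainder. The main observation is that the tail of the mass seen from a typical point, multiplied by the right power, is a nondecreasing function. The Liouville reflection coefficient is then an upper bound as well as a limit, and a general open set can be handled by placing it between two disks. The argument gives a better remainder exponent than the original proof, and we show that the new range of exponents is optimal.
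\end{abstract}

\noindent{\small\emph{MSC:} 60G57. \emph{Keywords:} Gaussian multiplicative chaos, tail expansion, reflection coefficient, exact scale invariance.}

\tableofcontents

\section{Introduction}

Gaussian multiplicative chaos (GMC), introduced by Kahane \cite{Kah}, gives a meaning to the exponential of a log-correlated Gaussian field $X$. In dimension $2$ and for $\gamma\in(0,2)$, it is the random measure $M_\gamma$ obtained as the limit, when $\epsilon\to0$, of
\begin{equation}\label{defchaos}
M_{\gamma,\epsilon}(d^2z)=e^{\gamma X_\epsilon(z)-\frac{\gamma^2}{2}\E[X_\epsilon(z)^2]}\,d^2z,
\end{equation}
where $X_\epsilon(z)$ is the mean of $X$ on the circle of center $z$ and radius $\epsilon$. The mass of every compact set converges in $L^1$ \cite{Ber}. The mass of a ball is almost surely positive, and its moment of order $p>0$ is finite exactly when $p<4/\gamma^2$ (see \cite{Kah,review}).

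This moment threshold reflects a power-law tail, which Barral and Jin \cite{BaJin} first established for the analogous measure on an interval. Rhodes and Vargas \cite{RV} then treated the Gaussian Free Field (GFF) in the disk. They identified the constant as a multiple of the reflection coefficient of Liouville conformal field theory and obtained a polynomial bound on the remainder. Wong \cite{Wong} extended the leading order to all dimensions and general kernels, without a rate, by means of Goldie's implicit renewal theorem and a Tauberian theorem. Huang and Liu \cite{HL} adapted the method of \cite{RV} to measures which are singular along a boundary.

The purpose of this note is to give a simpler proof of the full theorem of \cite{RV}. We keep its starting point, the localization trick, which turns the mass into an integral $W$ with a singularity at a point $v$. The proof in \cite{RV} then estimates $\E[W^{-1}\ind_{\{W>t\}}]$. The integrand is not monotone in $W$, so that each modification of $W$ creates an error, and each error has to be controlled as $v$ approaches the boundary of the set. These estimates make up most of that proof.

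We estimate $\P(W>t)$ instead, which increases with the domain of integration, and we observe that $t^{4/\gamma^2-1}\P(W>t)$ also increases with $t$ when the domain is the disk. These two monotonicity properties reduce the theorem to the finiteness of a single expectation. There is no need to estimate the mass away from the singularity or to introduce truncation events, and no negative moments, renewal theory or Tauberian theorem are used.

Several ingredients come from earlier work. The combination of polar coordinates with Williams' path decomposition is taken from \cite{DMS,KRV,RV}, and tail expansions at one fixed singularity appear in \cite[Section 7]{KRV}. Studying a size-biased tail and removing the bias at the end is familiar for multiplicative cascades \cite{Liu}. The first passage argument behind the monotonicity in $t$ is a relative of the maximal inequality of Grincevi\v{c}ius for perpetuities (see \cite{Goldie}). Here it loses no constant, because the scaling factor is a continuous process.

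\subsection{The Liouville reflection coefficient}

Fix $\gamma\in(0,2)$ and set
\[
Q=\frac\gamma2+\frac2\gamma,\qquad \nu=Q-\gamma>0,\qquad m=\frac4{\gamma^2},\qquad a=\frac2\gamma(Q-\gamma)=m-1.
\]
Let $\beta$ be a Brownian motion started at $0$, with drift $-\nu$, conditioned to stay negative. Let $(\cB_s)_{s\in\R}$ be such that $(\cB_s)_{s\ge0}$ and $(\cB_{-s})_{s\geq 0}$ are independent copies of $\beta$. Independently of $\cB$, let $Y$ be the centered Gaussian field on $\R\times[0,2\pi)$ with covariance
\begin{equation}\label{covlateral}
\E[Y(s,\theta)Y(s',\theta')]=\ln\frac{e^{-s}\vee e^{-s'}}{|e^{-s+i\theta}-e^{-s'+i\theta'}|}.
\end{equation}
For $I\subset\R$, write $Z(I)$ for the mass of $I\times[0,2\pi)$ under the GMC of $Y$ with reference measure $ds\,d\theta$. Then $Z$ is a stationary random measure on $\R$. The unit volume reflection coefficient at $\gamma$ is defined by
\begin{equation}\label{defR}
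\bar R(\gamma)=\E[\rho^{a}],\qquad\text{where}\quad \rho=\int_\R e^{\gamma\cB_s}\,Z(ds).
\end{equation}
It is finite, since
\begin{equation}\label{moment}
\E[\rho^p]<\infty\qquad\text{for }0<p<m.
\end{equation}
This bound is from \cite{KRV}; we recall a proof in Remark \ref{rem:moment}. In their proof of the DOZZ formula, Kupiainen, Rhodes and Vargas \cite{KRV} computed the expectation \eqref{defR}: with $l(x)=\Gamma(x)/\Gamma(1-x)$,
\begin{equation}\label{formula}
\bar R(\gamma)=-\frac{\big(\pi l(\frac{\gamma^2}{4})\big)^{\frac2\gamma(Q-\gamma)}}{\frac2\gamma(Q-\gamma)}\,
\frac{\Gamma(-\frac\gamma2(Q-\gamma))}{\Gamma(\frac\gamma2(Q-\gamma))\,\Gamma(\frac2\gamma(Q-\gamma))}.
\end{equation}
As in \cite{RV}, the proof works with the definition \eqref{defR}, and \eqref{formula} is quoted only to evaluate the constant.

\medskip
The results are stated in Section \ref{setup}. Section \ref{proof} contains the whole proof of the main theorem. Section \ref{beyond} contains two complements, on perturbed kernels and on the optimality of the remainder.

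\section{Setup and main results}\label{setup}

Let $D\subset\C$ be the open unit disk and let $X$ be the restriction to $D$ of the full plane GFF with zero mean on the unit circle, so that
\begin{equation}\label{cov}
\E[X(x)X(y)]=\ln\frac1{|x-y|},\qquad x,y\in D.
\end{equation}
Let $M_\gamma$ be its GMC and let $|A|$ denote the Lebesgue measure of $A$. Set
\[
\psi(p)=\frac{\gamma^2}{2}\,p\,(a-p).
\]
On $[a,m]$ this function decreases from $0$ to $-2$. It takes the value $-1$ at
\[
p_0=\sqrt{\frac{(2-\frac{\gamma^2}{2})^2}{\gamma^4}+\frac2{\gamma^2}}+\frac{2-\frac{\gamma^2}2}{\gamma^2}\in(a,m).
\]

\begin{theorem}\label{th1}
Let $\cO\subset D$ be an open set with a $C^1$ boundary and let $0<\delta<1+p_0-\frac4{\gamma^2}$. Then, as $t\to\infty$,
\begin{equation}\label{expansion}
\P(M_\gamma(\cO)>t)=\frac{\frac2\gamma(Q-\gamma)}{\frac2\gamma(Q-\gamma)+1}\,\frac{\bar R(\gamma)}{t^{4/\gamma^2}}\,|\cO|+o\big(t^{-\frac4{\gamma^2}-\delta}\big),
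\end{equation}
where $\bar R(\gamma)$ is given by \eqref{formula}. More precisely, for each $p\in(a,m)$ there is a constant $C_p$, depending only on $p$ and $\gamma$, such that for every open set $\cO\subset D$ and every $t>0$,
\begin{equation}\label{quant}
\Big|\P(M_\gamma(\cO)>t)-\frac am\,\bar R(\gamma)\,|\cO|\,t^{-m}\Big|\le \frac{C_p}{t^{1+p}}\int_\cO\dist(v,\cO^c)^{\psi(p)}\,d^2v .
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{RV} is \eqref{expansion} for $\delta<(1+p_0-\frac4{\gamma^2})/(2+p_0)$, so it is contained in the statement above. Rhodes and Vargas mention that an earlier version of their paper claimed a larger range, with an error in the proof, and they leave open the determination of the optimal range.
\end{remark}

The range in Theorem \ref{th1} is the optimal one.

\begin{proposition}\label{sharp}
For every nonempty open set $\cO\subset D$ with a $C^1$ boundary, \eqref{expansion} is false when $\delta=1+p_0-\frac4{\gamma^2}$.
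\end{proposition}

The same estimates recover the corollary of \cite{RV} on perturbed kernels. As in \cite{Wong}, no assumption on the boundary is needed.

\begin{corollary}\label{th2}
Let $f$ be positive definite and locally H\"older on $D\times D$, and let $\widetilde M_\gamma$ be the GMC of the field with covariance $\ln\frac1{|x-y|}+f(x,y)$. For every open set $\cO$ with $\bar\cO\subset D$,
\[
\lim_{t\to\infty}t^{m}\,\P(\widetilde M_\gamma(\cO)>t)=\frac am\,\bar R(\gamma)\int_\cO e^{\frac4\gamma(Q-\gamma)f(v,v)}\,d^2v .
\]
\end{corollary}

\section{Proof of Theorem \ref{th1}}\label{proof}

\paragraph{Conventions and notations.} We write $M=M_\gamma$ and $\bar R=\bar R(\gamma)$, and $B(v,r)$ is the open disk of center $v$ and radius $r$. For $v\in D$ and a Borel set $A\subset D$, put
\[
M(v,A)=\int_A\frac{M(d^2z)}{|z-v|^{\gamma^2}} .
\]
Since \eqref{cov} is translation invariant, $M(v,A)$ has the law of $M(0,A-v)$ whenever $A-v\subset D$. Covariances of circle averages are computed from the identity
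\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\ln|x-c-re^{i\theta}|\,d\theta=\ln\big(|x-c|\vee r\big).
\end{equation}

\subsection{Localization of the size-biased tail}

We use the localization trick of \cite{RV} without dividing by the mass.

\begin{lemma}\label{localization}
For open sets $\cO,\cO'\subset D$ and $t>0$,
\[
\E\big[M(\cO)\ind_{\{M(\cO')>t\}}\big]=\int_\cO\P(M(v,\cO')>t)\,d^2v .
\]
\end{lemma}

\begin{proof}
Let $K\subset\cO$ be compact and $\epsilon<\dist(K,\partial D)$. By \eqref{mean} and the Cameron--Martin theorem, weighting $\P$ by $e^{\gamma X_\epsilon(v)-\frac{\gamma^2}2\E[X_\epsilon(v)^2]}$ adds to $X$ the continuous function $-\gamma\ln(|\cdot-v|\vee\epsilon)$. Hence
\[
\E\big[M_{\gamma,\epsilon}(K)\ind_{\{M(\cO')>t\}}\big]=\int_K\P\Big(\int_{\cO'}\frac{M(d^2z)}{(|z-v|\vee\epsilon)^{\gamma^2}}>t\Big)\,d^2v .
\]
Let $\epsilon\downarrow0$, using $L^1$ convergence on the left and monotone convergence on the right. Then let $K\uparrow\cO$.
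\end{proof}

The theorem will follow from the next estimate.

\begin{lemma}\label{main}
For each $p\in(a,m)$ there is a constant $C_p$ such that, for every open set $\cO\subset D$, every $v\in\cO$ and every $t>0$,
\[
0\le \bar R\,t^{-a}-\P(M(v,\cO)>t)\le C_p\,\dist(v,\cO^c)^{\psi(p)}\,t^{-p}.
\]
\end{lemma}

Indeed, set $H(t)=\E[M(\cO)\ind_{\{M(\cO)>t\}}]$. The two lemmas give
\begin{equation}\label{H}
0\le\bar R\,|\cO|\,t^{-a}-H(t)\le C_p\,t^{-p}\int_\cO\dist(v,\cO^c)^{\psi(p)}\,d^2v .
\end{equation}
Since $1=\frac xt-\int_t^x\frac{x}{u^2}\,du$ for $x>t$, we also have
\begin{equation}\label{unbias}
\P(M(\cO)>t)=\frac{H(t)}t-\int_t^\infty\frac{H(u)}{u^2}\,du .
\end{equation}
The right-hand side is linear in $H$ and sends $t^{-a}$ to $\frac am t^{-m}$, so \eqref{H} implies \eqref{quant}. If $\cO$ has a $C^1$ boundary, the points of $\cO$ within distance $r$ of $\cO^c$ have area $O(r)$. The integral in \eqref{quant} is then finite when $\psi(p)>-1$, that is, when $p<p_0$. Choosing $p\in(a+\delta,p_0)$ gives \eqref{expansion}. It remains to prove Lemma \ref{main}.

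\subsection{Scaling and monotonicity}

Fix $v\in D$ and shrink $D$ towards $v$: for $s\ge0$ let
\[
h_s(z)=v+e^{-s}(z-v),\qquad D_s=h_s(D).
\]
The disk $D_s$ has radius $e^{-s}$. These disks are nested, although they are not concentric unless $v=0$. Let $B_s$ be the mean of $X$ on $\partial D_s$, with $B_0=0$. By \eqref{mean}, $\E[X(x)B_u]=u$ for all $x\in \bar D_u$. Computing covariances from this, we see that $B$ is a standard Brownian motion (we take its continuous version) and that
\[
X\circ h_s-B_s\ \text{ is a copy of $X$, independent of $(B_u)_{u\le s}$.}
\]
Let $M^s$ be the GMC of this copy and put $\Lambda_s=e^{\gamma(B_s-\nu s)}$. A change of variables in \eqref{defchaos} gives the usual exact scaling relations
\begin{equation}\label{scaling}
M(h_s(A))=e^{-\gamma^2s}\Lambda_s\,M^s(A),\qquad M(v,D_s)=\Lambda_s\,M^s(v,D).
\end{equation}
We have $\E[\Lambda_s^p]=e^{-s\psi(p)}$. In particular $\Lambda^a$ is a continuous martingale which starts at $1$ and tends to $0$. By optional stopping, $S=\sup_{s\ge0}\Lambda_s$ satisfies
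\begin{equation}\label{max}
\P(S>\lambda)=1\wedge\lambda^{-a},\qquad\lambda>0 .
\end{equation}
Define the normalized tail
\[
F_v(t)=t^a\,\P(M(v,D)>t).
\]
By \eqref{scaling} and independence,
\begin{equation}\label{scalingF}
t^a\,\P(M(v,D_s)>t)=\E\big[\Lambda_s^a\,F_v(t/\Lambda_s)\big].
\end{equation}

\begin{lemma}\label{monotone}
For every $v\in D$, the function $F_v$ is nondecreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\lambda>1$ and let $\tau_n$ be the first $s\in2^{-n}\mathbb N$ such that $\Lambda_s>\lambda$. The events $\{\tau_n=s\}$ and $\{M^s(v,D)>t\}$ are independent, and on their intersection $M(v,D)\ge M(v,D_s)>\lambda t$. Summing over $s$,
\[
\P(M(v,D)>\lambda t)\ge\P(\tau_n<\infty)\,\P(M(v,D)>t).
\]
Since $\Lambda$ is continuous, $\P(\tau_n<\infty)\to\P(S>\lambda)=\lambda^{-a}$. Thus $F_v(\lambda t)\ge F_v(t)$.
\end{proof}

\subsection{The centered disk and the reflection coefficient}

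We now take $v=0$. Let $\xi_s=B_s-\nu s$ for $s\geq0$, and let $\sigma$ be the time at which $\xi$ attains its maximum, so that $S=e^{\gamma\xi_\sigma}$. For $x\geq0$ let $L_x$ be the last time at which the conditioned process $\beta$ visits $-x$. We use the classical path decomposition and time reversal theorems of Williams \cite{Wil}, in the following form.
\begin{itemize}
\item[(W1)] Given $\xi_\sigma=x$, the paths $(\xi_{\sigma+s}-x)_{s\ge0}$ and $(\xi_{\sigma-s}-x)_{0\le s\le\sigma}$ are independent, with the respective laws of $\beta$ and $(\beta_s)_{s\le L_x}$.
\item[(W2)] The path $(\beta_{L_x+s}+x)_{s\ge0}$ is a copy of $\beta$, independent of $(\beta_s)_{s\le L_x}$. Moreover, $L_x$ has the law of the hitting time of $x$ by a Brownian motion with drift $+\nu$.
\end{itemize}

\begin{lemma}\label{centered}
For each $p\in(a,m)$ there is a constant $C_p$ such that
\[
0\le\bar R-F_0(t)\le C_p\,t^{a-p}\qquad\text{for all }t>0 .
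\]
\end{lemma}

\begin{proof}
Since $F_0\ge0$, the statement for one value of $p$ implies it for all smaller values in $(a,m)$. We may therefore assume that $p>1$.

Comparing \eqref{cov} with \eqref{covlateral} shows that $X(e^{-s+i\theta})$, $s>0$, has the law of $B_s+Y(s,\theta)$, with $B$ and $Y$ independent. In these coordinates, $M(0,D)$ has the law of
\[
W=\int_0^\infty e^{\gamma\xi_s}\,Z(ds).
\]
Extend $\xi$ to negative times by taking for $(\xi_{-s})_{s\geq0}$ a copy of $\beta$ independent of $(B,Z)$, and set
\[
V=\int_{-\infty}^0e^{\gamma\xi_s}\,Z(ds).
\]
By (W1) and (W2), the recentered path $(\xi_{\sigma+s}-\xi_\sigma)_{s\in\R}$ has the law of $\cB$ and is independent of $S$. By stationarity, $Z(\sigma+\cdot)$ is a copy of $Z$ independent of $\xi$. Therefore
\begin{equation}\label{key}
W+V=S\rho,
\end{equation}
where $\rho$ is distributed as in \eqref{defR} and is independent of $S$. The variable $V$ is also independent of $S$, since it does not involve $B$. It has the law of the part $s<0$ of the integral in \eqref{defR}, so $\E[V^p]\le\E[\rho^p]$.

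From \eqref{key} and \eqref{max} we get $\P(W+V>t)=\E[1\wedge(\rho/t)^a]$. Hence
\[
\bar R\,t^{-a}-\P(W>t)=\E\big[\big((\rho/t)^a-1\big)\ind_{\{t<\rho\}}\big]+\P(W\le t<W+V),
\]
and in particular $F_0\le\bar R$. Integrate this identity against $t^{p-1}dt$. Since
\[
\int_W^{W+V}t^{p-1}\,dt\le V\,(S\rho)^{p-1}\le S^{p-1}(V^p+\rho^p),
\]
we obtain
\[
I:=\int_0^\infty\big(\bar R-F_0(t)\big)\,t^{p-a-1}\,dt\le\Big(\frac1{p-a}+2\,\E[S^{p-1}]\Big)\,\E[\rho^p].
\]
This is finite by \eqref{moment} and \eqref{max}, because $p<m$ and $p-1<a$. Finally, $\bar R-F_0$ is nonincreasing by Lemma \ref{monotone}. Restricting the integral to $(0,t)$ gives $(\bar R-F_0(t))\,t^{p-a}\le(p-a)I$.
\end{proof}

\begin{remark}\label{rem:moment}
For completeness, here is a proof of \eqref{moment}. Let $1\le p<m$. On $[L_k,L_{k+1}]$ we have $\beta\le-k$. By (W2), the length of this interval has the law of $L_1$, which has moments of all orders. Condition on $\beta$, cover the interval by unit intervals and use Minkowski's inequality:
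\[
\|\rho\|_p\le2\sum_{k\ge0}e^{-\gamma k}\,\|1+L_1\|_p\,\|Z([0,1])\|_p .
\]
The last factor is finite by the moment criterion for GMC recalled in the introduction.
\end{remark}

\subsection{Comparison with two disks}

We can now prove Lemma \ref{main}. Let $v\in\cO$ and $r=\dist(v,\cO^c)\le1$, so that
\[
M(v,B(v,r))\le M(v,\cO)\le M(v,D).
\]

\subsubsection*{Upper bound}
Take $s=\ln2$. Then $D_s-v=\frac12(D-v)\subset D$, so $M(v,D_s)$ has the law of $M(0,D_s-v)$, which is at most $M(0,D)$. By \eqref{scalingF} and Lemma \ref{centered},
\[
\E\big[\Lambda_s^a\,F_v(t/\Lambda_s)\big]\le F_0(t)\le\bar R .
\]
As $t\to\infty$, the left-hand side increases to $\E[\Lambda_s^a]\sup F_v=\sup F_v$, by Lemma \ref{monotone} and monotone convergence. Hence, for every $t>0$,
\[
t^a\,\P(M(v,\cO)>t)\le F_v(t)\le\bar R .
\]

\subsubsection*{Lower bound}
Take $s=\ln\frac1r$. The variable $M(v,B(v,r))$ has the law of $M(0,B(0,r))$. By \eqref{scalingF} at the origin and Lemma \ref{centered},
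\[
t^a\,\P(M(v,\cO)>t)\ge\E\big[\Lambda_s^a\,F_0(t/\Lambda_s)\big]\ge\bar R\,\E[\Lambda_s^a]-C_p\,t^{a-p}\,\E[\Lambda_s^p]=\bar R-C_p\,r^{\psi(p)}\,t^{a-p}.
\]
This proves Lemma \ref{main}, and with it Theorem \ref{th1}.\qed

\section{Extensions and optimality}\label{beyond}

\subsection{Perturbed kernels}

\begin{proof}[Proof of Corollary \ref{th2}]
Let $G$ be a continuous centered Gaussian field with covariance $f$, independent of $X$. We may take $\widetilde M=gM$, where $g(z)=e^{\gamma G(z)-\frac{\gamma^2}2f(z,z)}$. The variable $g^*=\max_{\bar\cO}g$ has moments of all orders, by Fernique's theorem.

We first condition on $G$ and treat $g$ as deterministic. Define $\widetilde H$ and $\widetilde M(v,\cO)$ as before, with $\widetilde M$ in place of $M$. The proof of Lemma \ref{localization} gives
\[
\widetilde H(t)=\int_\cO g(v)\,\P(\widetilde M(v,\cO)>t)\,d^2v .
\]
Given $v\in\cO$ and $\eta\in(0,1)$, choose a disk $U\subset\cO$ centered at $v$ on which $|g-g(v)|\le\eta g(v)$. For some constant $c$,
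\[
(1-\eta)g(v)M(v,U)\le\widetilde M(v,\cO)\le(1+\eta)g(v)M(v,U)+cM(D),
\]
and $\P(cM(D)>\eta t)=O(t^{-m})$ by Theorem \ref{th1}. Apply Lemma \ref{main} to $U$, let $t\to\infty$ and then $\eta\to0$. This shows that $t^a\P(\widetilde M(v,\cO)>t)\to\bar R\,g(v)^a$. By the same lemma, this quantity is at most $\bar R\,(g^*)^a$ for all $t$. Dominated convergence and \eqref{unbias} now yield
\[
t^m\,\P(\widetilde M(\cO)>t\mid G)\longrightarrow\frac am\,\bar R\int_\cO g(v)^m\,d^2v ,
\]
and the left-hand side is at most $t^a\widetilde H(t)\le\pi\bar R\,(g^*)^m$. We may thus take expectations, and $\E[g(v)^m]=e^{2af(v,v)}=e^{\frac4\gamma(Q-\gamma)f(v,v)}$.
\end{proof}

\subsection{The optimal remainder}

Proposition \ref{sharp} rests on the sign in \eqref{H}. The error has no cancellations, and it is bounded from below by the contribution of masses which straddle $\partial\cO$. We will use the identity
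\begin{equation}\label{spectrum}
\E\big[(e^{-\gamma^2s}\Lambda_s)^{1+p}\big]=e^{-s(2+\psi(p))} .
\end{equation}

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that the remainder $\mathcal E(t)$ in \eqref{expansion} is $o(t^{-1-p_0})$. Then $t^{1+p_0}\mathcal E(t)$ is bounded on $(0,\infty)$, because $1+p_0>m$. If $\cO=D$, then \eqref{scaling}, \eqref{spectrum} and dominated convergence give the same expansion for $B(0,\frac12)$. We may therefore assume that $\cO\ne D$, so that $\partial\cO$ meets $D$.

Let $\Delta(t)=\bar R\,|\cO|\,t^{-a}-H(t)$. Since $H(t)=t\,\P(M(\cO)>t)+\int_t^\infty\P(M(\cO)>u)\,du$, we have $\Delta(t)=o(t^{-p_0})$. Also $0\le\Delta(t)\le\pi\bar R\,t^{-a}$ for all $t$. Hence
\begin{equation}\label{J}
J(p):=\int_0^\infty\Delta(t)\,p\,t^{p-1}\,dt=o\Big(\frac1{p_0-p}\Big)\qquad\text{as }p\uparrow p_0 .
\end{equation}

On the other hand, Lemmas \ref{localization} and \ref{main} give $\bar R\,|\cO|\,t^{-a}\ge\E[M(\cO)\ind_{\{M(D)>t\}}]$. Thus
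\begin{equation}\label{Jlower}
J(p)\ge\E\big[M(\cO)\big(M(D)^p-M(\cO)^p\big)\big]\ge(2^p-1)\,\E\big[\big(M(\cO)\wedge M(D\setminus\cO)\big)^{1+p}\big].
\end{equation}
The second inequality holds because $x((x+y)^p-x^p)=p\int_0^y\frac{x}{x+u}(x+u)^p\,du$ is nondecreasing in both $x$ and $y$.

Near a point of $\partial\cO\cap D$, in suitable orthonormal coordinates, $\cO$ is the region above the graph of a $1$-Lipschitz function $\varphi$. For $n\ge n_0$ and $u\in4^{-n}\mathbb Z$ in a small fixed interval, let $U^\pm_{n,u}$ be the disks of radius $4^{-n}/10$ centered at $(u,\varphi(u)\pm4^{-n})$. Their points lie at vertical distance between $\frac45 4^{-n}$ and $\frac65 4^{-n}$ from the graph. So all these disks are disjoint, and for $n_0$ large we have $U^+_{n,u}\subset\cO$ and $U^-_{n,u}\subset D\setminus\cO$. By superadditivity of the minimum and of $x\mapsto x^{1+p}$,
\[
\big(M(\cO)\wedge M(D\setminus\cO)\big)^{1+p}\ge\sum_{n,u}\big(M(U^+_{n,u})\wedge M(U^-_{n,u})\big)^{1+p}.
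\]
Up to an isometry, each pair at level $n$ is the fixed pair $B(\pm\frac i4,\frac1{40})$ scaled by $4^{1-n}$. By \eqref{scaling} and \eqref{spectrum}, the corresponding term has expectation at least $c\,4^{-n(2+\psi(p))}$, with $c>0$ independent of $p\in(a,p_0)$. The number of pairs at level $n$ is of order $4^n$, and $1+\psi(p)=\psi(p)-\psi(p_0)=O(p_0-p)$. Therefore \eqref{Jlower} gives
\[
J(p)\ge c'\sum_{n\ge n_0}4^{-n(1+\psi(p))}\ge\frac{c''}{p_0-p}
\]
with $c',c''>0$, which contradicts \eqref{J}.
\end{proof}

\end{document}
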